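# Generalized Kummer varieties in characteristic dividing the number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian surface in characteristic $p$. Schröer proved that for $p=n=2$ the fibres of the addition map $\operatorname{Hilb}^n(A)\to A$ are singular, and asked for which $p$, $n$ and $A$ this happens. We show that it happens exactly when $p\mid n$, and we determine the singular locus. We give formal equations at every singular point when $p^2\nmid n$, and on a dense open subset of the singular locus in general. For $n\ge3$ the fibres are normal, strongly $F$-regular and terminal, even when $A$ is supersingular.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, let $A$ be an abelian surface over $k$, and let $n\ge2$. Write $H=\operatorname{Hilb}^n(A)$, let $s\colon H\to A$ be the addition map, and let
$$K=\operatorname{Km}^n(A)=s^{-1}(0)$$
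be Beauville's generalized Kummer variety. Every geometric fibre of $s$ is a base change of $K$. The results below therefore describe all geometric fibres, over any ground field.

### Previously known results

If $p\nmid n$, then $K$ is smooth, by Beauville's argument [Be]; see Fu–Li [FL, §6]. Recent work on these varieties, such as [Zo], stays in this range.

Schröer [Sch] treated $p=n=2$. His main theorem says that $K$ is then singular and reduced, and is normal if and only if $A$ is not superspecial. In the three non-superspecial cases he found the singularities $12A_1$, $2A_3+2D_4^0$, and one elliptic triple point. In [Sch, §10] he asks for which $p,n,A$ the map $s$ is a *quasifibration*, meaning that its generic fibre is not smooth. To my knowledge this question has remained open.

There are also general results under global splitting hypotheses. If $H$ is Frobenius split, then $K$ is strongly $F$-regular, by Ejiri [Ej] and Patakfalvi–Zdanowicz [PZ, Theorem 6.3]. This hypothesis forces $A$ to be ordinary, and it holds for ordinary $A$ and odd $p$ by Kumar–Thomsen [KT]. Baudin [Ba] obtains geometric normality and canonical singularities under quasi-$F$-splitting hypotheses. These results do not decide whether $K$ is smooth.

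### New results

**Theorem 1.** *A point $Z\in K(k)$ is singular if and only if the subscheme $Z\subset A$ is invariant under translation by a subgroup scheme $G\subset A$ isomorphic to $\mu_p$ or $\alpha_p$. Moreover:*

1. *$K$ is smooth if and only if $p\nmid n$. Thus $s$ is a quasifibration if and only if $p\mid n$.*
2. *$K$ is always integral. It is normal except when $p=n=2$ and $A$ is superspecial.*
3. *If $n=pm$, the singular locus is as in the following table. In the first three rows each irreducible component is isomorphic to some $\operatorname{Km}^m(A/G)$, which is a point if $m=1$.*

| $A$ | subgroups $G$ | components of $\operatorname{Sing}K$ | dimension |
|---|---|---|---|
| ordinary | $p+1$ copies of $\mu_p$ | $p^2(p+1)$ | $2m-2$ |
| $p$-rank 1 | one $\mu_p$, one $\alpha_p$ | $2p$ | $2m-2$ |
| supersingular, not superspecial | one $\alpha_p$ | $1$ | $2m-2$ |
| superspecial | a $\mathbb P^1$ of copies of $\alpha_p$ | $1$ | $2m-1$ |

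Let $\operatorname{Stab}(Z)\subset A$ denote the scheme-theoretic stabilizer of $Z$ under translation.

**Theorem 2.** *Let $n=pm$ and $l=n-m-1$. Let $Z\in K(k)$ be such that $G=\operatorname{Stab}(Z)^0$ has order $p$. This holds at every singular point if $p^2\nmid n$, and on a dense open subset of $\operatorname{Sing}K$ in general. Then*
$$\widehat{\mathcal O}_{K,Z}\cong k[[u_1,v_1,\dots,u_l,v_l,x,y,z,w_1,\dots,w_{2m-2}]]\big/\big(u_1v_1+\dots+u_lv_l+g\big),$$
*where $g$ is given by the following table.*

| case | $A$ and $G$ | $g$ |
|---|---|---|
| (a) | ordinary | $xy+z^p$ |
| (b) | $p$-rank 1, $G\cong\mu_p$ | $xy+z^{p^2}$ |
| (c) | $p$-rank 1, $G\cong\alpha_p$ | $z^p+x^{p+1}+y^{p+1}$ |
| (d) | supersingular, not superspecial | $x^{p^2}+yz^p+xy^{p+1}$ |
| (e) | superspecial, $G$ special | $z^{p^2}+yx^p$ |
| (e′) | superspecial, $G$ not special | $x^p+yz^{p^2}$ |

*There are $p^2+1$ special subgroups; they are defined in §4.1.*

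For $p=n=2$ this recovers Schröer's list. It also shows that his triple point is always $x^4+yz^2+xy^3=0$, independently of the moduli of $A$.

**Theorem 3.** *If $n\ge3$, then for every $p$ and every $A$ the variety $K$ is strongly $F$-regular, $\mathbb Q$-factorial and terminal. In particular, if $p\mid n$ and $n\geq 3$, it has no projective crepant resolution. If $p=n=2$, then $K$ is strongly $F$-regular if and only if $A$ is ordinary.*

The starting point is that $s$ is a moment map for the translation action. It is a classical principle of symplectic geometry that a moment map is critical exactly where the stabilizer has nonzero Lie algebra. In characteristic $p$ this can happen for finite stabilizers.

## 2. The differential of the addition map

For a projective abelian scheme $B\to S$ of relative dimension two, $\operatorname{Hilb}^m(B/S)$ is smooth over $S$, with irreducible fibres of dimension $2m$ [Fo]. Its addition map $s_B$ commutes with base change and is additive on disjoint unions [SGA4, XVII, 6.3].

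Since $s(a+Z)=s(Z)+na$, translation identifies $K\times A$ with $H\times_{A,[n]}A$. Hence $s$ is flat, and $K$ is a local complete intersection of pure dimension $2n-2$.

The scheme $K$ is connected. Indeed, the Hilbert–Chow morphism has connected fibres, and the zero fibre of $\operatorname{Sym}^nA\to A$ is an image of $A^{n-1}$.

Factor $[n]$ as a purely inseparable isogeny $A\to A'$ followed by an étale isogeny, and put $H'=H\times_AA'$. Then $H'$ is smooth, and $K\times A\to H'$ is a finite flat universal homeomorphism. For some power $q$ of $p$,
$$\mathcal O_{K\times A}^{\,q}\subset\mathcal O_{H'}\subset\mathcal O_{K\times A}.\tag{1}$$
In particular, $H'$ is connected and $K$ is irreducible.

Let $\mathfrak g=\operatorname{Lie}A$, and fix a nonzero invariant 2-form $\omega_A$. For $\xi\in\mathfrak g$, put $\theta_\xi=\iota_\xi\omega_A$, and let $D_\xi$ be the vector field on $H$ induced by translation. These vector fields commute, and $D_\xi^p=D_{\xi^{[p]}}$.

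**Lemma 2.1.** *There is an $A$-invariant, everywhere nondegenerate 2-form $\omega$ on $H$ which is induced by $\sum\operatorname{pr}_i^*\omega_A$ on the locus of reduced subschemes. It satisfies*
$$s^*\theta_\xi=\iota_{D_\xi}\omega\qquad(\xi\in\mathfrak g).\tag{2}$$

*Proof.* By [NO], $A$ lifts to a projective abelian scheme $\mathcal A$ over a discrete valuation ring of mixed characteristic with residue field $k$. Lift $\omega_A$ as well.

The form $\sum\operatorname{pr}_i^*\omega_{\mathcal A}$ descends to a nondegenerate relative 2-form on the locus of étale subschemes in $\operatorname{Hilb}^n(\mathcal A)$. By [Be, §6], it extends as a nondegenerate form over the generic fibre. It is now defined and nondegenerate outside a subset of codimension two in a regular scheme. So it extends everywhere, and its determinant has no zeros. Restrict it to $H$.

Invariance and (2) can be checked on $A^n$ minus the diagonals. There $D_\xi=(\xi,\dots,\xi)$ and $s^*\theta_\xi=\sum\operatorname{pr}_i^*\theta_\xi$, so both are clear. ∎

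For $Z\in K(k)$, put
$$\mathfrak g_Z=\operatorname{Lie}\operatorname{Stab}(Z)=\{\xi: D_\xi(Z)=0\},\qquad r(Z)=\dim\mathfrak g_Z.$$
By (2), the transpose of $ds_Z$ is identified with $\xi\mapsto D_\xi(Z)$. This proves:

**Corollary 2.2.** *The embedding dimension of $K$ at $Z$ is $2n-2+r(Z)$. In particular, $Z$ is singular if and only if $\mathfrak g_Z\ne0$.*

## 3. The singular locus

We use the equivalence between finite locally free group schemes of height one and their restricted Lie algebras [SGA3, VII$_A$, §7]. In particular, such a group fixes a scheme-valued point of $H$ if and only if its Lie algebra does.

Let $P\subset\mathbb P^1$ be the scheme of $p$-closed lines in $\mathfrak g$. It is defined by the equation $\zeta\wedge\zeta^{[p]}=0$, of degree $p+1$. In the four rows of Theorem 1, $\mathfrak g$ has a basis $\xi,\eta$ for which $(\xi^{[p]},\eta^{[p]})$ equals, respectively,
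$$(\xi,\eta),\qquad(0,\eta),\qquad(0,\xi),\qquad(0,0).\tag{3}$$
This gives the second column of that table. It also shows that every nonzero restricted subalgebra of $\mathfrak g$ contains a $p$-closed line.

Let $\mathcal G\subset A\times P$ be the universal subgroup of order $p$, and let
$$\pi\colon A\times P\longrightarrow\mathcal B=(A\times P)/\mathcal G$$
be the quotient. For superspecial $A$ this is the family studied by Oort and Moret-Bailly. Define $\psi\colon\mathcal B\to A$ by $\psi\circ\pi=[p]\circ\operatorname{pr}_A$.

Translations act freely. By descent, a finite flat subscheme invariant under a finite flat subgroup is the preimage of a unique finite flat subscheme of the quotient. In particular, the order of $\operatorname{Stab}(Z)$ divides $n$.

If $n=pm$, taking preimages gives a morphism
$$j\colon\mathcal M=\operatorname{Hilb}^m(\mathcal B/P)\longrightarrow H.$$
For $G\in P(k)$ with Lie algebra $k\xi$, it identifies $\operatorname{Hilb}^m(A/G)$ with the fixed scheme $H^G$, which is the zero scheme of $D_\xi$.

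**Lemma 3.1.** *We have $s\circ j=\psi\circ s_{\mathcal B}$ as morphisms of schemes.*

*Proof.* We first show that $s(\mathcal G)=0$ in $A(P)$. Locally on $P$, the scheme $\mathcal G$ is $\operatorname{Spec}\mathcal O_P[t]/(t^p)$, with zero section $t=0$. It is therefore pulled back from the scheme parametrizing closed immersions $\operatorname{Spec}k[t]/(t^p)\to A$ centred at $0$. This parameter scheme is open in an affine space, and the sum vanishes at all its closed points. Hence the sum vanishes identically.

The étale subschemes form a fibrewise dense open subset of the smooth $P$-scheme $\mathcal M$, so this subset is schematically dense. On it we may write, fppf locally, $W=\bigsqcup\pi(a_i)$. Then
$$s(j(W))=\sum s(a_i+\mathcal G)=\sum pa_i=\psi(s_{\mathcal B}(W)).\qquad∎$$

**Proof of Theorem 1.** The criterion for singularity follows from Corollary 2.2, since a nonzero $\mathfrak g_Z$ contains a $p$-closed line. If $p\nmid n$, there are no invariant subschemes, so $K$ is smooth.

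Let $n=pm$, and let $\sigma$ be the $p$-rank of $A$. Writing $B=A/G$, Lemma 3.1 gives
$$\operatorname{Sing}K=\bigcup_{G\in P(k)}\ \bigsqcup_{b\in\ker(\psi|_B)(k)}j\big(s_B^{-1}(b)\big).\tag{4}$$
For each $G$ there are $p^\sigma$ points $b$. Each $s_B^{-1}(b)\cong\operatorname{Km}^m(B)$ is irreducible of dimension $2m-2$.

Thus $\operatorname{Sing}K$ is nonempty, of dimension at most $2m-1<2n-2$. As $K$ is irreducible, Cohen–Macaulay and generically smooth, it is integral. This holds for every abelian surface and every $n$, so it also holds for $\operatorname{Km}^m(B)$.

If $Z=\pi^{-1}(W)$, then $\operatorname{Stab}(W)=\operatorname{Stab}(Z)/G$. Corollary 2.2, applied to $B$, gives
$$s_B\text{ is smooth at }W\iff\operatorname{Stab}(Z)^0=G.\tag{5}$$
This condition holds on a dense open subset of each $s_B^{-1}(b)$. So the sets in (4) are pairwise distinct, which proves the first three rows of the table.

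If $A$ is superspecial, the preimage of the zero section under $s_{\mathcal B}$ is proper over $P=\mathbb P^1$, with irreducible fibres of dimension $2m-2$. It is therefore irreducible of dimension $2m-1$. By (5), $j$ is injective on a dense open subset of it. This proves the last row.

The codimension of $\operatorname{Sing}K$ in $K$ is thus $2(n-m)$, or $2(n-m)-1$ if $A$ is superspecial. Serre's criterion gives the assertion on normality. ∎

The same argument proves the assertion in Theorem 2 about where its hypothesis holds.

We shall also need the linearization of $D_\xi$. For $\xi\in\mathfrak g_Z$, define $N_\xi\in\operatorname{End}(T_ZH)$ by $N_\xi(t)=t\circ D_\xi$, viewing tangent vectors as derivations. Then $N_\xi^p=N_{\xi^{[p]}}$. Since $\omega$ is invariant, $N_\xi$ is skew-adjoint for $\omega$.

**Lemma 3.2.** *Let $0\ne\zeta\in\mathfrak g_Z$. Then $\operatorname{rank}N_\zeta\ge2(n-m)$. If $\zeta^{[p]}=0$, all Jordan blocks of $N_\zeta$ have size $p$.*

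*Proof.* The restricted subalgebra generated by $\zeta$ contains a $p$-closed line $k\xi=\operatorname{Lie}G$. Then $\ker N_\zeta\subset\ker N_\xi=T_ZH^G$, which has dimension $2m$. If $\zeta^{[p]}=0$, there are at most $2m$ Jordan blocks, each of size at most $p$, on a space of dimension $2mp$. ∎

## 4. Local equations: proof of Theorem 2

Fix $Z$ and $G$ as in Theorem 2. Write $B=A/G$ and $Z=\pi^{-1}(W)$. We first compute the critical scheme of $s$, including its nilpotent structure. We then recover the equation of $K$ from it.

### 4.1. The critical scheme

Choose a basis $\xi,\eta$ of $\mathfrak g$ with $\operatorname{Lie}G=k\xi$. Choose formal coordinates $t_1,t_2$ at $0\in A$ whose differentials at $0$ are dual to $\eta,\xi$, in this order. Put $f_i=s^*t_i$.

Parametrize the lines near $k\xi$ by $\zeta=\xi+y\eta$. Then
$$\Lambda:=\widehat{\mathcal O}_{P,G}=k[[y]]/(\varphi)$$
for some $\varphi$. Let $C\subset H$ be the zero scheme of $\bigwedge^2ds$.

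**Lemma 4.1.** *The map $j$ induces an isomorphism $\widehat{\mathcal O}_{C,Z}\cong\widehat{\mathcal O}_{\mathcal M,(G,W)}$. Over this ring, $D_\xi+yD_\eta=0$.*

*Proof.* By (2), $C$ is the zero scheme of $D_\xi\wedge D_\eta$. Let $Z_R$ be a deformation of $Z$ over an Artin local $k$-algebra $R$. Since $D_\eta(Z)\neq0$, the point $Z_R$ lies in $C$ if and only if $(D_\xi+yD_\eta)(Z_R)=0$ for some $y\in\mathfrak m_R$. Such a $y$ is unique.

In that case $R(\xi+y\eta)$ is the Lie algebra of the stabilizer of $Z_R$, so it is $p$-closed. The corresponding subgroup of order $p$ fixes $Z_R$. Hence $Z_R$ comes from a unique point of $\mathcal M(R)$. The converse is clear. ∎

Let $\widehat{\mathcal O}_{\mathcal B}$ be the complete local ring of $\mathcal B$ at the origin of $B$. It is the kernel of $\zeta$ acting on $\Lambda[[t_1,t_2]]$.

Suppose that $z\in\widehat{\mathcal O}_{\mathcal B}$ and $\rho\in k[[t_1,t_2]]$ generate the ideal $(t_1,t_2)$ of $\Lambda[[t_1,t_2]]$. Then $\zeta$ is a unit times $\partial/\partial\rho$ in the coordinates $z,\rho$, so
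$$\widehat{\mathcal O}_{\mathcal B}=\Lambda[[x,z]],\qquad x=\rho^p.$$
The image of $T_0^\vee B\to T_0^\vee A$ is $k\,dt_1$. So we can always take $\rho=t_2$ and $z\equiv t_1$ modulo $(y)+(t_1,t_2)^2$.

By (5), $s_{\mathcal B}$ is smooth at $(G,W)$. Translation by a point of $A[p](k)$ moves $s_B(W)$ to the origin and does not change $\psi$. Lemmas 3.1 and 4.1 now give
$$\widehat{\mathcal O}_{C,Z}=k[[x,y,z,w]]/(\varphi),\qquad f_i|_C=\psi_i:=[p]^*t_i\in\Lambda[[x,z]],\tag{6}$$
where $w=(w_1,\dots,w_{2m-2})$.

If $A$ is superspecial, then $[p]$ is the second iterate of Frobenius followed by an isomorphism. Hence $[p]^*t=\ell(t)^{p^2}$ for $t\in\mathfrak m_{A,0}$, where $\ell$ induces a $p^{-2}$-linear bijection of $\mathfrak g^\vee$. We call $G$ *special* if the line $(\operatorname{Lie}G)^\perp$ is stable under this bijection. By Lang's theorem there are exactly $p^2+1$ stable lines.

**Lemma 4.2.** *The coordinates can be chosen as follows.*

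- *In cases (a) and (b): $\varphi=y$, $\psi_2=x$, and $\psi_1=z^p$ or $z^{p^2}$, respectively.*
- *In case (c): $\varphi=y^p$, $\psi_1=z^p$ and $\psi_2=x^p$.*
- *In case (d): $\varphi=y^{p+1}$, $\psi_2=z^p+y^px$, and $\psi_1$ is congruent to a unit times $x^{p^2}$ modulo $\psi_2$.*
- *In cases (e) and (e′): $\varphi=0$ and $\psi_i=L_iz^{p^2}+M_ix^p$. Here $L_i,M_i$ are $p$-th powers in $k[[x,y,z]]$, the determinant $L_1M_2-L_2M_1$ is a unit, and $M_1(0)=0$ if and only if $G$ is special.*

*Proof.* The values of $\varphi$ follow from $\zeta^{[p]}=\xi^{[p]}+y^p\eta^{[p]}$.

In cases (a), (b), (c), the formal group of $A$ is a product of two one-dimensional formal groups, and we may assume that $G$ lies in the second factor. The heights are $(1,1)$, $(2,1)$ and $(1,2)$, respectively. On a factor of height $h$, choose a coordinate $t_i$ with $[p]^*t_i=t_i^{p^h}$. Take $x=t_2^p$, and let $z$ lift $t_1\in\widehat{\mathcal O}_{B,0}$. Since $y^p=0$, we have $z^p=t_1^p$, and the formulas follow.

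In case (d), normalize $\xi,\eta$ as in (3). Write $[p]=V\circ F$. The differential of the Verschiebung $V$ is the linearization of the $p$-operation, so it kills $\xi^{(p)}$ and sends $\eta^{(p)}$ to $\xi$. Therefore $[p]^*t_2=z_0^p$, where $\xi z_0=0$ and $z_0\equiv t_1$ modulo $(t_1,t_2)^2$. Replace $t_1$ by $z_0$. Then $t_1\in\widehat{\mathcal O}_{B,0}$ and $\psi_2=t_1^p$.

Lift $t_1$ to $z=t_1-y\tilde\rho\in\widehat{\mathcal O}_{\mathcal B}$, with $\tilde\rho\in(t_1,t_2)$, and let $\rho$ be the reduction of $\tilde\rho$ modulo $y$. Reading $\zeta z=0$ modulo $y^2$ gives $\xi\rho=\eta t_1$, which is a unit. So we may take $x=\rho^p$. Since $y^{2p}=0$, we get
$$\psi_2=t_1^p=z^p+y^px.$$
Finally, $V$ is purely inseparable of degree $p^2$, so $k[[t_1^p,x]]/(\psi_1,\psi_2)$ has length $p^2$. This gives the assertion about $\psi_1$.

In cases (e) and (e′), take $\rho=t_2$ and write $\ell(t_i)=\lambda_iz+\lambda_i't_2$. The coefficient matrix is invertible. Put $L_i=\lambda_i^{p^2}$ and $M_i=(\lambda_i')^{p^2}$. These are $p$-th powers in $\widehat{\mathcal O}_{\mathcal B}$, because $\zeta$ kills $\lambda_i^p$ and $(\lambda_i')^p$. The condition $\lambda_1'(0)=0$ says that $k\,dt_1$ is stable under $\ell$. ∎

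### 4.2. Splitting off the quadratic part

We use the following standard splitting lemma, valid in every characteristic (compare [GK]). Let $S$ be a complete local $k$-algebra. Suppose that $f\in S[[u_1,v_1,\dots,u_l,v_l]]$ reduces modulo $\mathfrak m_S$ to $\sum u_iv_i$ plus terms of order at least three. Then an $S$-automorphism takes $f$ to $\sum u_iv_i+\Gamma$, with $\Gamma\in S$.

To see this, use Hensel's lemma to move the relative critical point to $u=v=0$. The nonconstant error is then $\sum(u_iV_i+v_iU_i)$ with $U_i,V_i\in\mathfrak m\cdot(u,v)$. Substitute $u_i-U_i$ and $v_i-V_i$ for $u_i$ and $v_i$, and repeat.

Put $\tau=f_2$. By (2), $df_1(Z)=0$ and $d\tau(Z)\ne0$. The scheme $C$ is cut out by the derivatives of $f_1$ along the fibres of $\tau$. So the corank of the Hessian of $f_1|_{\tau=0}$ equals the embedding dimension of
$$\widehat{\mathcal O}_{C,Z}/(\tau)=k[[x,y,z,w]]/(\varphi,\psi_2).$$

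**Cases (a) and (b).** This ring is $k[[z,w]]$, so the Hessian has rank $2(n-m)$. We obtain
$$f_1|_{\tau=0}=\sum_{i=1}^{n-m}u_iv_i+g_0,$$
where $g_0$ is a series in $2m-1$ variables. Its Jacobian algebra $k[[z,w]]$ has dimension $2m-1$, so its Jacobian ideal is zero. Hence $g_0=\psi_1$ by (6). This proves (a) and (b).

**The remaining cases.** Now $\varphi,\psi_1,\psi_2$ have order at least two. So the Hessian has corank $2m+1$ and rank $2l$. The splitting lemma gives $f_1=\sum_{i=1}^lu_iv_i+\Gamma$, where $\Gamma$ is a series in $\tau$ and $2m+1$ further variables. We may take these variables to be lifts of $x,y,z,w\in\widehat{\mathcal O}_{C,Z}$.

Lift the $\psi_i$ to $k[[x,y,z]]$ in the form given by Lemma 4.2. By (6), the derivatives of $\Gamma$ with respect to $x,y,z,w$ generate $(\psi_2-\tau,\varphi)$, and
$$\Gamma=\psi_1+a(\psi_2-\tau)+b\varphi\tag{7}$$
for some series $a,b$.

In $\Omega_H|_C$ we have $df_1=-a\,d\tau$. We also have $s^*\theta_\xi+y\,s^*\theta_\eta=0$ there, by Lemma 4.1 and (2). Over $C\cap K$, the second relation reads $df_1=y\,d\tau$. Consequently
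$$a\equiv-y\pmod{(\tau,\psi_1,\psi_2,\varphi)}.\tag{8}$$

Put $R=k[[x,y,z,w]]$ and $g=\Gamma|_{\tau=0}$. The Jacobian ideal of $g$ is $(\psi_2,\varphi)$. It remains to normalize $g$ by coordinate changes in $R$ and by multiplication by units. The latter is allowed because we can rescale the $u_i$.

### 4.3. Cases (e) and (e′)

Here $g=Lz^{p^2}+Mx^p$, with $L=L_1+aL_2$ and $M=M_1+aM_2$. Since $L_i$ and $M_i$ are $p$-th powers,
$$L\,\partial_yM-M\,\partial_yL=(L_1M_2-L_2M_1)\,\partial_ya.$$
This is a unit by (8).

If $G$ is special, then $M(0)=0$ and $L$ is a unit. Taking $M/L$ as the new $y$ gives $g/L=z^{p^2}+yx^p$.

Otherwise $M$ is a unit. Write $L/M=c+y'$ with $c\in k$ and $y'(0)=0$. Then $y'$ can replace $y$ as a coordinate, and
$$g/M=(x+c^{1/p}z^p)^p+y'z^{p^2}.$$
This proves (e) and (e′).

### 4.4. Case (d)

Put $e=z^p+y^px$. In this subsection the letters $a,b,c,d$ denote elements of $R$ that may change from line to line, and $c$ is always a unit. We start with
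$$g=cx^{p^2}+ae+by^{p+1},$$
whose Jacobian ideal is $(e,y^{p+1})$.

Let $I=(x^{p^2},e,y^{p+1})$. Modulo $I$ we have $0\equiv\partial_xg\equiv ay^p$ and $0\equiv\partial_yg\equiv by^p$. The ring $R/I$ is flat over $k[y]/(y^{p+1})$, so $a,b\in(y)+I$. We may therefore write
$$g=cx^{p^2}+aye+by^{p+2}+de^2.$$
Modulo $(x,y,w)$, all derivatives of $g$ lie in $(az^p,z^{2p})$. Since $e$ belongs to the Jacobian ideal, $a$ is a unit.

By Hensel's lemma, choose $\delta\in R$ with $a\delta+b\delta^{p+2}e^p+d=0$. Put $Y=y-\delta e$. Expanding gives
$$aye+by^{p+2}+de^2=a'Ye+bY^{p+2},$$
with $a'$ a unit. Also $z^p+Y^px=e(1-\delta^pe^{p-1}x)$ is a unit times $e$. After dividing $g$ by a unit, we obtain
$$g=cx^{p^2}+Yz^p+xY^{p+1}+bY^{p+2}.$$

Next choose $\beta\in R$ with
$$\beta+b+c\beta^{p^2}Y^{p^2-p-2}=0.$$
This is possible by Hensel's lemma: the exponent $p^2-p-2$ is nonnegative, the reduced equation has a root in $k$, and its derivative in $\beta$ is $1$. With $X=x-\beta Y$ we get
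$$g=cX^{p^2}+Yz^p+XY^{p+1}.$$
Finally, rescale $Y$ and $z$ by the same $(p+1)$-st root of $c$, and divide by $c$. This proves (d).

### 4.5. Case (c)

Here $\Gamma=z^p+a(x^p-\tau)+by^p$, and we need information about $b$. Let
$$R_0=\widehat{\mathcal O}_{H^G,Z}=\widehat{\mathcal O}_{C,Z}/(y)=k[[x,z,w]],$$
and let $b_0$ be the image of $b$ in $R_0$.

**Lemma 4.3.** *We have $db_0\in R_0\,dx$.*

*Proof.* We construct a global 1-form $\kappa$ on $H^G$, show that $\kappa\in R_0\,dx$, and then compare it with $db_0$.

*Step 1: the form $\kappa$.* Let $N=N_\xi$, acting on the bundle $T_H|_{H^G}$. By Lemma 3.2, whose proof applies at every point of $H^G$, and by skew-adjointness,
$$T_{H^G}=\ker N=\operatorname{im}N^{p-1},\qquad \ker N^{p-1}=\operatorname{im}N=T_{H^G}^{\perp}.$$
The field $D_\eta$ is tangent to $H^G$, so locally $D_\eta=N^{p-1}o$ for some section $o$. The form $\kappa=\omega(o,\cdot)|_{T_{H^G}}$ does not depend on the choice of $o$. It is therefore a regular 1-form on $H^G=\operatorname{Hilb}^m(B)$.

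*Step 2: computing $\kappa$.* For $m=1$ we obtain a regular, hence invariant, form $\kappa_1$ on $B$. On the open set of disjoint $G$-orbits, the objects $T_H,\omega,N,D_\eta$ all decompose according to the orbits. Thus $\kappa=s_B^*\kappa_1$ for every $m$.

For $m=1$, we claim that $\kappa_1(D_\eta)=\omega(o,N^{p-1}o)$ vanishes. For odd $p$ it equals $\pm\omega(N^{(p-1)/2}o,N^{(p-1)/2}o)=0$. For $p=2$ it suffices to check the claim at the origin of $B$. In our product coordinates $\theta_\xi$ is a unit times $dt_1$. By (2), the bilinear form $\omega(N\cdot,\cdot)$ is then a multiple of the Hessian of $f_1$, which is alternating in characteristic two.

So $\kappa_1$ vanishes on the first factor of the formal group of $B$. Hence $\kappa_1\in k[[x]]\,dx$, and $\kappa\in R_0\,dx$.

*Step 3: comparison with $db_0$.* Let $\gamma\colon\widehat{\mathcal O}_{H,Z}\to R_0[y]/(y^{p+1})$ send $u_i,v_i$ to $0$, send $\tau$ to $x^p$, and fix $x,y,z,w$. Modulo $y^p$, this is restriction to $C$.

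Introduce an indeterminate $Y$, put $\gamma(Y)=y$, and set $D=D_\xi+YD_\eta$. By Lemma 4.1,
$$\gamma\circ D=y^p\,o$$
for a derivation $o\colon\widehat{\mathcal O}_{H,Z}\to R_0$. We extend $o$ linearly over $k[Y]$, with $Y$ acting as zero on $R_0$. Since $\xi^{[p]}=0$ and $\eta^{[p]}=\eta$, we have $D^p=Y^pD_\eta$. Therefore
$$y^p\,o\circ D_\xi^{p-1}=\gamma\circ D^p=y^p\,\gamma\circ D_\eta.$$
This says that $N^{p-1}o=D_\eta$, so this $o$ computes $\kappa$.

Write $s^*\theta_\xi=\nu_1df_1$ and $s^*\theta_\eta=\nu_2d\tau$, with units $\nu_1,\nu_2$. By (7), along $\gamma$ we have $df_1=-a\,d\tau+y^pdb$ in $\gamma^*\Omega_H$. Contracting $\gamma\circ D=y^po$ with $\omega$ gives
$$(\nu_2y-\nu_1a)\,d\tau+\nu_1y^p\,db=y^p\,\omega(o,\cdot).$$
Since $d\tau$ is part of a basis of $\gamma^*\Omega_H$, it follows that $\nu_1db\equiv\omega(o,\cdot)$ modulo $y$ and $d\tau$. On $H^G$ we have $\tau=x^p$, so $d\tau$ pulls back to zero. Hence $\nu_1db_0=\kappa$. ∎

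By the lemma, $b_0(0,z,w)$ has zero differential, so it equals $\epsilon^p$ for some $\epsilon\in k[[z,w]]$. Now set $\tau=0$. We have
$$g=z^p+ax^p+by^p,\qquad b\in\epsilon^p+(x,y),\qquad a\in(x,y,z^p),$$
where the last inclusion comes from (8). The Jacobian ideal of $g$ is $(x^p,y^p)$, so the linear parts of $a$ and $b$ are independent.

Take $z+\epsilon y$ as the new $z$. Collect the multiples of $z^p$ coming from $a$, and divide by the resulting unit coefficient of $z^p$. This leaves the linear parts of $a,b$ unchanged and achieves $a,b\in(x,y)$. Thus
$$g=z^p+\begin{pmatrix}x^p&y^p\end{pmatrix}\Phi\begin{pmatrix}x\\y\end{pmatrix},\qquad\Phi\in\operatorname{GL}_2(R).$$

Let $Q^{(p)}$ denote the entrywise $p$-th power of a matrix $Q$. The morphism $Q\mapsto(Q^{(p)})^{t}Q$ from $\operatorname{GL}_2$ to itself is étale, and it is surjective by Lang's theorem. As $R$ is complete, $\Phi=(Q^{(p)})^tQ$ for some $Q\in\operatorname{GL}_2(R)$. With $(X,Y)^t=Q(x,y)^t$ we obtain
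$$g=z^p+X^{p+1}+Y^{p+1}.$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We may assume that $n=pm$. We must now treat all singular points, including those not covered by Theorem 2.

Let $Z$ be singular and put $r=r(Z)\in\{1,2\}$. Choose a basis $\xi_1,\xi_2$ of $\mathfrak g$ whose first $r$ vectors span $\mathfrak g_Z$. Choose local parameters $t_i$ at $0\in A$ with $dt_i(0)=\theta_{\xi_i}(0)$, and put $f_i=s^*t_i$. Then
$$\mathcal O_{K,Z}=S/(f_1,\dots,f_r),$$
where $S=\mathcal O_{H,Z}/(f_2)$ if $r=1$, and $S=\mathcal O_{H,Z}$ if $r=2$.

The ring $(S,\mathfrak m)$ is regular of dimension $2n-2+r$, with tangent space $T=\ker ds_Z$. For $i\le r$ we have $f_i\in\mathfrak m^2$. Let $q_i$ be its quadratic part, and let $\beta_i$ be the polar form of $q_i$.

Write $dt_i-\theta_{\xi_i}$ as a combination of invariant forms. Its coefficients vanish at $0$, so their pullbacks to $H$ have zero derivative along $T$. Taking linear parts in (2) therefore gives
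$$\beta_i=\omega(N_{\xi_i}\cdot,\cdot)|_T.\tag{9}$$

### 5.1. $F$-purity

**Lemma 5.1.** *If $n\ge3$, then $(q_1\cdots q_r)^{p-1}\notin\mathfrak m^{[p]}$.*

*Proof.* The assertion does not depend on the choice of linear coordinates on $T$.

*The case $r=1$.* Here $T$ is a hyperplane in $T_ZH$. By (9) and Lemma 3.2, $\beta_1$ has rank at least $2(n-m)-2\ge2$. So $q_1$ restricts to $XY$ on some plane, and the assertion follows.

Now let $r=2$, so that $p^2\mid n$. Every nontrivial linear combination of $\beta_1,\beta_2$ has rank at least $2(n-m)\ge2p(p-1)$.

*The case $r=2$, $p=2$.* The ring $S/\mathfrak m^{[2]}$ is the exterior algebra of $T^\vee$, and $q_i$ maps to the alternating form $\beta_i$. We must show that $\beta_1\wedge\beta_2\ne0$.

Two alternating forms $\beta,\beta'$ of rank at least four with $\beta\wedge\beta'=0$ have the same radical. Indeed, for $v\in\operatorname{rad}\beta$, contraction gives $\beta\wedge\iota_v\beta'=0$. This forces $\iota_v\beta'=0$, since otherwise $\beta$ would be decomposable. The reverse inclusion follows by symmetry.

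Suppose that $\beta_1\wedge\beta_2=0$. Since $\beta_1\wedge\beta_1=0$ in characteristic two, all the forms $\beta_2+\lambda\beta_1$ have the same radical as $\beta_1$. But on $T/\operatorname{rad}\beta_1$, their determinant is a nonconstant polynomial in $\lambda$, and so it has a root. This is a contradiction.

*The case $r=2$, $p\ge3$.* All ranks in the pencil are at least $12$. The vectors $v$ for which $\beta_1(v,\cdot)$ and $\beta_2(v,\cdot)$ are dependent therefore form a set of codimension at least $11$. Choose $v_1$ outside this set with $q_1(v_1)=q_2(v_1)=0$.

Likewise, the vectors $v$ for which $\beta_1(v,\cdot),\beta_2(v,\cdot)$ are dependent modulo the span of the $\beta_i(v_1,\cdot)$ form a set of codimension at least $9$. Choose $v_2$ outside this set, satisfying the four homogeneous equations $q_i(v_2)=\beta_i(v_1,v_2)=0$.

The four linear forms $Y_{ij}=\beta_i(v_j,\cdot)$ are independent and vanish on $v_1,v_2$. Extend them to a basis of the forms vanishing on $v_1,v_2$, and add coordinates $X_1,X_2$ dual to $v_1,v_2$. Then
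$$q_i=X_1Y_{i1}+X_2Y_{i2}+(\text{terms not involving }X_1,X_2).$$
The monomial $(X_1X_2Y_{11}Y_{22})^{p-1}$ has coefficient $1$ in $(q_1q_2)^{p-1}$. ∎

Fedder's criterion [Fe] says that, for $c\in S$, the map $\mathcal O_{K,Z}\to F_*\mathcal O_{K,Z}$ sending $1$ to $F_*c$ splits if and only if
$$c\,(f_1\cdots f_r)^{p-1}\notin\mathfrak m^{[p]}.$$
Taking $c=1$ and looking at terms of lowest degree, Lemma 5.1 shows that $K$ is $F$-pure for $n\ge3$.

For $p=n=2$, Theorem 2 shows that $K$ is $F$-pure exactly when $A$ is ordinary. Indeed, $xy+z^2\notin(x^2,y^2,z^2)$, whereas the equations (c), (d), (e), (e′) lie in this ideal.

### 5.2. Strong $F$-regularity

We show that $K$ is strongly $F$-regular whenever it is $F$-pure. This is an instance of the principle in [PZ, Theorem 6.3]. Here (1) gives a short direct proof.

Let $I\subset\mathcal O_{K,Z}$ be an ideal, and let $h$ lie in its tight closure. Thus $ch^{p^e}\in I^{[p^e]}$ for some $c\ne0$ and all large $e$.

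By (1), taking $q$-th powers embeds $\mathcal O_{K,Z}$ in the regular local ring of $H'$ at the image of $(Z,0)$. Ideals of a regular ring are tightly closed. So in that ring, $h^q$ lies in the ideal generated by the $q$-th powers of the elements of $I$. Pulling back to $K\times\{0\}$ gives $h^q\in I^{[q]}$. By $F$-purity, $h\in I$.

Thus every ideal of $\mathcal O_{K,Z}$ is tightly closed. For an $F$-finite Gorenstein ring this is equivalent to strong $F$-regularity [HH].

### 5.3. Terminality and $\mathbb Q$-factoriality

Let $n\ge3$, and put $d=2n-2$. Write $a(E)$ for the log discrepancy of a divisor $E$ over $K$. We must show that $a(E)>1$ for exceptional $E$. The method, bounding discrepancies by $F$-pure thresholds, follows Takagi–Watanabe [TW].

First suppose that the centre of $E$ is a singular closed point $Z$. By Lemma 5.1, $(q_1\cdots q_r)^{p-1}$ contains a monomial in the $d+r$ coordinates with all exponents at most $p-1$. Let $c$ be the complementary monomial, so that their product has all exponents equal to $p-1$. Then
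$$\deg c=(d-r)(p-1),\qquad c\,(f_1\cdots f_r)^{p-1}\notin\mathfrak m^{[p]}.$$
By Fedder's criterion, the pair $\big(K,\tfrac1{p-1}\operatorname{div}c\big)$ is $F$-pure at $Z$. It is therefore log canonical there [HW, Theorem 3.3]. Hence
$$a(E)\ge\frac{\operatorname{ord}_E(c)}{p-1}\ge d-r(Z).\tag{10}$$

Now let $E$ be any exceptional divisor on a normal birational model $Y\to K$. Let $V\subset K$ be its centre, and put $\delta=\dim V$. If $V\not\subset\operatorname{Sing}K$, then $a(E)\ge2$. Otherwise, let $r\in\{1,2\}$ be the value of $r(Z)$ at a general point of $V$.

Choose a general closed point of $E$, with image $Z$. Let $\Sigma$ be a reduced irreducible component, through that point, of the fibre of $E\to V$. At the generic point of $\Sigma$, both $Y$ and $E$ are smooth, and $E$ is the only exceptional divisor. Moreover, $\Sigma$ has codimension $\delta+1$ in $Y$.

Blowing up $\Sigma$ thus gives a divisor with centre $Z$ and log discrepancy $a(E)+\delta$. By (10),
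$$a(E)\ge\operatorname{codim}_KV-r.$$

If $r=1$, Theorem 1 gives $\operatorname{codim}_KV\ge2(n-m)-1\ge3$.

If $r=2$, every $Z\in V(k)$ is invariant under the Frobenius kernel of $A$. It is therefore the preimage of a subscheme of $A^{(p)}$ of length $n/p^2$. The condition $s(Z)=0$ confines the sum of that subscheme to a finite set. So $\dim V\le2n/p^2-2$, and $\operatorname{codim}_KV\ge6$.

In both cases $a(E)\ge2$, so $K$ is terminal.

Finally, let $\Delta\subset K$ be a prime divisor. The image of $\Delta\times A$ in the smooth variety $H'$ is a Cartier divisor. Its pullback to $K\times\{0\}$ is an effective Cartier divisor with support $\Delta$. Hence $K$ is $\mathbb Q$-factorial.

A projective crepant resolution would be small by terminality, and hence an isomorphism by $\mathbb Q$-factoriality. Since $K$ is singular, none exists. ∎
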